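\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem*{maintheorem}{Main theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\renewcommand{\d}{{\mathrm d}}
\newcommand\m{{\operatorname{m}}}
\newcommand\CT{\operatorname{CT}}
\newcommand\dlog{\operatorname{dlog}}
\newcommand\ord{\operatorname{ord}}
\renewcommand\Im{\operatorname{Im}}
\renewcommand\Re{\operatorname{Re}}
\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\F{\mathbb F}
\newcommand\cE{\mathcal E}
\newcommand\cM{\mathcal M}
\newcommand\cN{\mathcal N}
\newcommand\cO{\mathcal O}
\newcommand\cR{\mathcal R}

\begin{document}

\title[The Mahler measure of $1+X+1/X+Y+1/Y$ at every place]
{On the Mahler measure of $1+X+1/X+Y+1/Y$\\ at every place}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Rogers--Zudilin formula for the Mahler measure of
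$1+X+X^{-1}+Y+Y^{-1}$ holds, with the same rational factor, at every place
of~$\Q$. We deduce congruences conjectured by Rogers for
$k+X+X^{-1}+Y+Y^{-1}$ with $k=1,2,3,5,8,16$, and prove a weaker $p$-adic
identity for arbitrary~$k$.
\end{abstract}

\maketitle

\section{Introduction}

This paper extends to every place of $\Q$ the identity
\begin{equation}\label{RZ}
\m\biggl(1+X+\frac1X+Y+\frac1Y\biggr)=\frac{15}{4\pi^2}L(E_{15},2)=L'(E_{15},0),
\end{equation}
conjectured by Deninger \cite{De} and Boyd \cite{Bo} and proved by Rogers and
Zudilin \cite{RZ}. Here $\m(P)$ is the mean of $\log|P|$ over $|X|=|Y|=1$.

For a positive integer $k\ne4$ put $P=k+X+X^{-1}+Y+Y^{-1}$ and $m(k)=\m(P)$.
Let $E_k$ be the elliptic curve $P=0$, with conductor $N$ and newform
$f=\sum a_nq^n$. Boyd conjectured that
\begin{equation}\label{Boyd}
m(k)=r_kL'(E_k,0),\qquad r_k\in\Q.
\end{equation}
Proofs have been published for $k=1,2,3,5,8,12,16$, where
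$r_k=1,1,2,6,4,2,11$ respectively \cite{Br3,La,LR,LSZ,RZ0,RZ}; see the table
in \cite{ABLR}.

The derivative $m'(k)$ is a period: $2\pi m'(k)$ equals the complete elliptic
integral $K(k/4)$ for $k<4$, and $(4/k)K(4/k)$ for $k>4$. We use it to
normalize the odd modular symbol
\[
[r]:=\frac1{2\pi m'(k)}\Im\biggl(2\pi i\int_{i\infty}^rf(\tau)\,\d\tau\biggr),\qquad r\in\Q.
\]
By the Manin--Drinfeld theorem these are rational numbers with bounded
denominators.

\emph{Throughout the paper $p$ is a prime, arbitrary if $k=1$, and otherwise
subject to $p\ge5$ and $p\nmid k(k^2-16)$.} If $p\nmid N$, let $\alpha$ be a
root of $t^2-a_pt+p$ with $|\alpha|_p>1/p$. There is one such root when $p$ is
ordinary, and there are two when $p$ is supersingular. If $p\mid N$, let
$\alpha=a_p$. Put $\beta=a_p-\alpha$. With $\CT$ denoting the constant term,
define
\[
b_n:=\frac{\CT P^{p^n}-\CT P^{p^{n-1}}}{p^n},\qquad
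h_n:=\CT P^{p^n-1},\qquad
S_n:=\sum_{\substack{0<s<p^n\\p\nmid s}}\frac1s\biggl[\frac s{p^n}\biggr],
\]
and consider the $p$-adic limits
\[
m_\alpha(k):=\lim_{n\to\infty}\frac{b_n-\beta b_{n-1}}{h_n-\beta h_{n-1}},\qquad
L_\alpha(k):=\lim_{n\to\infty}\frac{S_n-\beta S_{n-1}}{\alpha^n}.
\]
The first is the $p$-adic counterpart of $m(k)/m'(k)$: the Mahler measure is
the derivative at $s=0$ of the mean of $|P|^s$, and we now let $s=p^n$ tend to
zero. The second is the value $L_p(E_k,\omega^{-1},0)$ of the $p$-adic
$L$-function of \cite{MTT}, that is, the integral of $x^{-1}$ over
$\Z_p^\times$. It is the counterpart of $L'(E_k,0)/m'(k)$.

We will prove that for $k=1,2,3,5,8,16$,
\begin{equation}\label{main}
(1-\beta)\,m_\alpha(k)=r_k\,L_\alpha(k),
\end{equation}
where $r_k$ is the rational number in \eqref{Boyd}. For $k=1$ no prime is
excluded. When $p$ is odd, \eqref{main} reduces to the congruence
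\begin{equation}\label{modp}
\frac{\CT P^p-k}{p}\equiv r_k\sum_{s=1}^{p-1}\frac1s\biggl[\frac sp\biggr]\pmod p.
\end{equation}
For arbitrary $k$ we prove less (Proposition~\ref{allk}). Given $p\ge5$, for all
but finitely many $k$ with $p\nmid k(k^2-16)$, the value $L_\alpha(k)$ equals
$(1-\beta)m_\alpha(k)$ times a $p$-adic integer independent of~$\alpha$. We do
not obtain new cases of the real conjecture \eqref{Boyd}.

Congruence \eqref{modp} and a refinement modulo $p^2$ were recently found
numerically by Rogers \cite[Conjectures 1 and 3]{Ro}. He related them to the
$p$-adic Beilinson conjecture, and left the constant, the sign and the
supersingular case unexplained. Asakura \cite[\S5.2]{As} had earlier conjectured
formulas of the shape \eqref{main} at ordinary primes. He and Chida
\cite{As,AC} treated the curve $E_2$, using a theorem of Brunault \cite{Br2}.
That theorem, like the one of Bertolini and Darmon \cite{BD}, computes $p$-adic
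regulators of Beilinson's elements. They rest on Kato's reciprocity law and on
$p$-adic families of modular forms, respectively. Our proof of \eqref{main}
needs neither, and for $k=1$ it is elementary.

The argument has two parts. First, $m_\alpha(k)$ can be read off from the
coefficients of a single differential, expanded in any local parameter. Here we
adapt the Cartier operator method of Beukers and Vlasenko \cite{BV}. Second,
when $X$ and $Y$ are modular units, the coefficient of $q^{p^n}$ is a divisor
sum which can be rearranged into $S_n$ by means of Farey intervals. This use of
continued fractions goes back to Manin \cite{Ma}. A link between Manin symbols
and pairs of Siegel units appears in \cite{Br1}.

\section{The Cartier operator and $p$-adic Mahler measures}
\label{sec2}

The origin $O$ of $E_k$ is the point $X=Y=0$, where
$Y=y(X)=-X+\cdots\in\Z[[X]]$. The substitution
$X,Y=(kU\mp2V)/(2U(U-1))$ gives the model
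\begin{equation}\label{weier}
V^2=U\bigl(U^2+(k^2/4-2)U+1\bigr),\qquad
\omega:=\frac{\d X}{X(Y-1/Y)}=\frac{\d U}{2V},
\end{equation}
of discriminant $k^2(k^2-16)$. The point $T_k=(1,k/2)$ has order~$4$.

Let $\gamma$ be Deninger's path $|X|=1$, $|Y|<1$, and let
$\varrho=\log|X|\,\d\arg Y-\log|Y|\,\d\arg X$. Jensen's formula gives
$\int_\gamma\varrho=2\pi m(k)$ and $\int_\gamma\omega=2\pi i\,m'(k)$. For $k>4$
the path is a simple loop. For $k<4$ it is closed up to a simple loop by its
image under $Y\mapsto1/Y$, which doubles both integrals. Hence the purely
imaginary periods of $\omega$ are generated by $2\pi i\,m'(k)$ for $k>4$, and by
$4\pi i\,m'(k)$ for $k<4$. Moreover, in the one-dimensional space
$H^1(E_k(\mathbb C),\mathbb R)^-$,
\begin{equation}\label{real}
\varrho=\frac{m(k)}{m'(k)}\,\Im\omega.
\end{equation}

We call $q$ a \emph{modular parameter} if $X\in q\Z_p[[q]]^\times$ and
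$\omega=\kappa f(q)\,\d q/q$ with $\kappa\in\Z_p^\times$. At good primes
$p\ge5$ one exists, with $\kappa=1$, by Honda's theorem \cite{Ho}. For $k=1$,
formula \eqref{units15} below provides one for every $p$. We write $O(p^n)$ for
a quantity in $p^{n-c}\Z_p[\alpha]$, where $c$ does not depend on~$n$.

Let $\cR$ be the ring of series $\sum_{|j|\le i}c_{ij}X^iY^j$ over $\Z_p$, in
which $XP$ is a unit. Define
\[
\sigma g:=g(X^p,Y^p),\qquad
\psi g:=\sum c_{pi,pj}X^iY^j,\qquad
\ell(g):=\frac1p\log\frac{g^p}{\sigma g}.
\]
Write $g\simeq g'$ if the coefficient of $X^iY^j$ in $g-g'$ is always divisible
by $\gcd(i,j)$. Then $g\simeq\sigma\psi g$. The operator $\Phi:=p\sigma$
respects $\simeq$, so the equivalence classes form a $\Z_p[[\Phi]]$-module.

If $Z$ is a Laurent polynomial over $\Z_p$, both partial derivatives of
$Z^{p^n}$ are divisible by $p^n$. Therefore
\begin{equation}\label{functional}
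g\simeq g'\quad\Longrightarrow\quad\CT(Z^{p^n}g)\equiv\CT(Z^{p^n}g')\pmod{p^n}.
\end{equation}
Let $\langle g\rangle$ be the constant term of $g$ with respect to $Y$,
multiplied by $\d X/X$. If $g\simeq g'$, then
$\langle g-g'\rangle\in\d\Z_p[[X]]$. The factorization
$P=-y^{-1}(1-yY)(1-y/Y)$, with $y=y(X)$, shows that
\begin{equation}\label{jensen}
\langle1/P\rangle=\omega,\qquad\langle\ell(P)\rangle=-\ell(y)\,\d X/X.
\end{equation}

Put $\varepsilon=1/\sigma P$. In a modular parameter,
\begin{equation}\label{qimage}
\langle\Phi^i\varepsilon\rangle\equiv\kappa\,p^if(q^{p^{i+1}})\,\d q/q\pmod{\d\Z_p[[q]]}.
\end{equation}
Indeed, the two sides are $p^{-1}$ times the pullbacks of $\omega$ under
$X\mapsto X^{p^{i+1}}$ and $q\mapsto q^{p^{i+1}}$. These substitutions agree
modulo $p$. By Taylor's formula, the two pullbacks of a primitive of $\omega$
differ by an element of $p\Z_p[[q]]$.

\begin{proposition}\label{cartier}
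There are constants $A,B\in\Z_p$, with $B=0$ if $p\nmid a_p$, such that
\begin{equation}\label{AB}
\ell(P)\simeq\frac AP+\frac B{\sigma P}.
\end{equation}
\textup(For $p=2$ we allow $2A\in\Z_2$, and multiply both sides by~$2$.\textup)
The limit $m_\alpha(k)$ exists and equals $A+B/\alpha$.
\end{proposition}

\begin{proof}
Call a Laurent polynomial over $\Z_p$ \emph{$j$-admissible} if it is supported
in the square with corners $(\pm j,0)$, $(0,\pm j)$, and its coefficients at the
corners vanish. The polynomial $G=(P^p-\sigma P)/p$ is $p$-admissible. The
operator $\psi$ takes $pj$-admissible polynomials to $j$-admissible ones, and
the $1$-admissible polynomials are the constants. Let $\cM\subset\cR$ consist of
all sums
\[
g=\sum_{i\ge1}p^{i-1}\frac{G_i}{(\sigma P)^i},\qquad G_i\text{ $pi$-admissible}.
\]
If $Z$ is $j$-admissible and $i=\lceil j/p\rceil$, expanding
$Z/P^j=ZP^{pi-j}(\sigma P+pG)^{-i}$ shows that $p^{i-1}Z/P^j\in\cM$. Now
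\[
\psi g=\sum_{i\ge1}p^{i-1}\frac{\psi G_i}{P^i},\qquad
\psi\ell(P)=\sum_{i\ge1}\frac{(-p)^{i-1}}{i}\,\frac{\psi(G^i)}{P^i}.
\]
For $i\ge2$ the numerical coefficients are divisible by
$p^{\lceil i/p\rceil}$, provided that we replace $\ell(P)$ by $2\ell(P)$ when
$p=2$. So both series lie in $\Z_p/P+p\cM$.

Since $g\simeq\sigma\psi g$, it follows that $\ell(P)$ and every element of
$\cM$ are equivalent to elements of $\Z_p\varepsilon+\Phi\cM$. By iteration,
their classes lie in $\cN:=\Z_p[[\Phi]]\varepsilon$. In particular
$1/P\simeq C(\Phi)\varepsilon$ for some series $C=\sum c_i\Phi^i$. As
$\Phi(1/P)=p\varepsilon$, the module $\cN$ is killed by $\Phi C(\Phi)-p$.
Comparing coefficients by \eqref{qimage} gives
\[
a_p\equiv c_0\pmod p,\qquad a_{p^2}\equiv c_0a_p+c_1p\pmod{p^2}.
\]

Suppose that $p\nmid a_p$. Then $C$ is a unit, and Weierstrass preparation shows
that $\cN$ is generated over $\Z_p$ by $1/P$. This proves \eqref{AB} with $B=0$.
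It also shows that $\varepsilon$ is equivalent to a multiple of $1/P$. The
coefficients of $q^{p^n}$ for large $n$ identify the multiple:
$1/P\simeq\alpha\varepsilon$.

Suppose that $p\mid a_p$. Then $p\ge5$, $a_p=0$ and $a_{p^2}=-p$, so
$c_0\equiv0$ and $c_1\equiv-1\pmod p$. Hence $\cN$ is generated by
$\varepsilon$ and $\Phi\varepsilon$, we have $\Phi^2\cN\subset p\cN$, and
$1/P\equiv-\Phi\varepsilon$ modulo $p\cN$. By Nakayama's lemma $\varepsilon$ and
$1/P$ generate $\cN$, which proves \eqref{AB}. Expressing $\Phi\varepsilon$ in
these generators and comparing the coefficients of $q^{p^n}$, we find
$1/P\simeq-\Phi\varepsilon$.

Finally, we apply \eqref{functional} with $Z=P$. The identity
$\sigma P^{p^{n-1}}=P^{p^n}\exp(-p^n\ell(P))$ shows that
$\CT(P^{p^n}\ell(P))\equiv b_n$ and
$\CT(P^{p^n}\sigma g)\equiv\CT(P^{p^{n-1}}g)$ modulo $p^n$. Thus
\begin{equation}\label{bn}
b_n\equiv Ah_n+Bh_{n-1}\pmod{p^n}.
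\end{equation}
(For $p=2$ the statements about $b_n$ hold up to $O(2^n)$.) In the same way,
$h_n\equiv\alpha h_{n-1}$ in the first case and $h_n\equiv-ph_{n-2}$ in the
second, both modulo $p^n$, where $h_{-1}=0$. In either case
$\delta_n=h_n-\beta h_{n-1}$ satisfies $\delta_0=1$ and
$\delta_n\equiv\alpha\delta_{n-1}\pmod{p^n}$. So $\delta_n/\alpha^n$ converges
to a unit, and \eqref{bn} gives $m_\alpha(k)=A+B/\alpha$.
\end{proof}

The next two lemmas convert \eqref{main} into congruences.

\begin{lemma}\label{reduce}
The limit $L_\alpha(k)$ exists. If $p$ is odd, then modulo the maximal ideal of
$\Z_p[\alpha]$,
\[
\alpha(1-\beta)m_\alpha(k)\equiv b_1,\qquad\alpha L_\alpha(k)\equiv S_1.
\]
If in addition $p\nmid a_p$, then
$L_\alpha(k)\equiv\alpha^{-n}(S_n-\beta S_{n-1})\pmod{p^n}$ for $n\ge1$.
\end{lemma}

\begin{proof}
For odd $p$ the symbols $[s/p^n]$ are $p$-integral. When $k=1$ and $p\mid15$
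this will be clear from \eqref{W} and \eqref{Wsymbol}. Otherwise the cusps
$\pm s/p^n$ are equivalent under $\Gamma_0(N)$, so $4\pi i\,m'(k)[s/p^n]$ is a
period of $f$. The Manin constant is prime to $p$ \cite{Mz}. Also $E_k[p]$ is
irreducible, because there are no rational cyclic isogenies of degree $4p$
\cite{Ke,Mz}. Hence the period lattices of $f$ and $\omega$ agree at $p$, which
proves the claim.

Multiply the Hecke relation
\[
\sum_{j=0}^{p-1}\biggl[\frac{s+jp^n}{p^{n+1}}\biggr]
=a_p\biggl[\frac s{p^n}\biggr]-\frac{\alpha\beta}p\biggl[\frac s{p^{n-1}}\biggr]
\]
by $1/s$ and sum over $s$. For $n\ge1$ we obtain
$S_{n+1}-\beta S_n\equiv\alpha(S_n-\beta S_{n-1})\pmod{p^n}$, or the same up to
$O(2^n)$ if $p=2$. Since $S_0=0$, the statements about $L_\alpha(k)$ follow. The
remaining congruence follows from $b_1\equiv Ah_1+B$ and $h_1\equiv\alpha$.
\end{proof}

Put $t_j=\binom{2j}j^2k^{-2j}$. For $p\ge5$ define the truncated series
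\[
M_n:=\frac{\log k^{p-1}}p-\sum_{0<j<p^n}\frac{t_j}{2j}+\frac1p\sum_{0<j<p^{n-1}}\frac{t_j}{2j},
\qquad H_n:=\sum_{0\le j<p^n}t_j.
\]

\begin{lemma}\label{trunc}
If $p\ge5$ and $p\nmid a_p$, then $kM_n\equiv m_\alpha(k)H_n\pmod{p^n}$.
\end{lemma}

\begin{proof}
Let $Q=P-k$, $z=-Q/k$ and $e=2p^n$, so that $\CT z^{2j}=t_j$. For $i\in\Z$ put
$g(i)=1/i$ if $p\nmid i$, and
\[
g(i)=\frac{1-\exp(-i\ell(z))}i=\sum_{r\ge1}\frac{(-i)^{r-1}\ell(z)^r}{r!}\quad\text{if }p\mid i.
\]
Then $g(i)\in\cR$ and $g(i-e)\equiv g(i)\pmod{p^n}$. From
$\sigma z^{i/p}=z^i\exp(-i\ell(z))$ and $P=Q(1-1/z)$ we find
\[
M_n=-\sum_{0\le i<e}\CT\bigl(z^ig(i)\bigr),\qquad
\ell(P)=\ell(Q)+\sum_{j\ge1}z^{-j}g(-j).
\]
Since $1/z\in X\cR$, it follows that
$\CT(z^e\ell(P))\equiv k^{-e}\CT(Q^e\ell(Q))-M_n\pmod{p^n}$. By Jacobsthal's
congruence for binomial coefficients,
\[
\CT\bigl(Q^e\ell(Q)\bigr)\equiv\frac1e\biggl(\binom{2p^n}{p^n}^2-\binom{2p^{n-1}}{p^{n-1}}^2\biggr)\equiv0\pmod{p^n}.
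\]
Also $1/P=-k^{-1}\sum_{j\ge1}z^{-j}$, so $\CT(z^e/P)=-H_n/k$. Now apply
\eqref{functional} to \eqref{AB}, with $Z=z^2$.
\end{proof}

\section{A new formula for $S_n$}
\label{sec3}

Let $\cO$ be the $p$-adic completion of $\Z_p((q))$. It is a discrete valuation
ring with residue field $\F_p((q))$. Let $\phi$ be a lift of Frobenius to $\cO$,
given by a substitution $\phi(q)\equiv q^p\pmod p$. For $x,y\in\cO^\times$ set
\begin{equation}\label{theta}
\theta(x,y):=\frac1{p^2}\log\frac{x^p}{\phi x}\,\dlog\phi y-\frac1p\log\frac{y^p}{\phi y}\,\dlog x.
\end{equation}
This is the usual representative of the syntomic regulator \cite{Be}. The
following properties are standard, and we include the short proof.

\begin{lemma}\label{steinberg}
Modulo $\d\cO[1/p]$, the form $\theta(x,y)$ does not depend on $\phi$. If
$\sum c_i\{x_i,y_i\}=0$ in $K_2(\cO[1/p])\otimes\Q$, with
$x_i,y_i\in\cO^\times$, then $\sum c_i\theta(x_i,y_i)\in\d\cO[1/p]$.
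\end{lemma}

\begin{proof}
Replace $\phi x,\phi y$ in \eqref{theta} by series
$\tilde x,\tilde y\in\cO[[t]]$ with constant terms $\phi x,\phi y$, such that
$\d\tilde x\wedge\d\tilde y=0$. The resulting form in the variables $q,t$ is
closed. Its primitive with respect to $t$ converges for $t\in p\cO$, because the
denominators grow only polynomially in the $p$-adic absolute value. Hence its
specializations at $t=0$ and at any $t\in p\cO$ differ by an element of
$\d\cO[1/p]$.

The choice $\tilde x=x(\phi(q)+t)$, $\tilde y=y(\phi(q)+t)$ proves the first
claim. If $x$ and $1-x$ are units, the choice $\tilde x=\phi x+t=1-\tilde y$
replaces $\theta(x,1-x)$ by
\[
-\frac1p\log\frac{(1-x)^p}{1-x^p}\,\frac{\d x}x
=\d\biggl(\lim_{n\to\infty}\frac1{1-x^{p^n}}\sum_{\substack{0<i<p^n\\p\nmid i}}\frac{x^i}{i^2}\biggr).
\]
This identity holds in the completion of $\Z_p[x,1/(1-x)]$, as one sees by
expanding at $x=0$. So $\theta$ factors through the Milnor group of $\cO$, which
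injects into $K_2(\cO[1/p])$ by \cite{DS,vdK}.
\end{proof}

For a differential $\vartheta$, let $\vartheta_n$ be the coefficient of
$q^{p^n}\d q/q$. When the limit exists, put
\[
\Lambda_\alpha(\vartheta):=\lim_{n\to\infty}\alpha^{-n}(\vartheta_n-\beta\vartheta_{n-1}).
\]
This vanishes on $\d\cO[1/p]$. It equals $1$ on $f(q)\,\d q/q$ and $1/\alpha$ on
$f(q^p)\,\d q/q$. For the lift $X\mapsto X^p$, formula \eqref{jensen} says that
$\theta(X,Y)=\langle\ell(P)\rangle$. Therefore \eqref{qimage},
Proposition~\ref{cartier} and Lemma~\ref{steinberg} give, in any modular
parameter,
\begin{equation}\label{Lambda}
\Lambda_\alpha\bigl(\theta(X,Y)\bigr)=\kappa\,m_\alpha(k).
\end{equation}

We now compute $\theta$ for modular units, using the lift $q\mapsto q^p$. Let
$u,v\colon\Z/N\Z\to\Z$ be even functions with $u(0)=v(0)=0$, and let
\[
x=\pm q^{u_0}\prod_{c\ge1}(1-q^c)^{u(c)},\qquad
y=\pm q^{v_0}\prod_{d\ge1}(1-q^d)^{v(d)}.
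\]
Here $u_0=\frac N4\sum_{t=0}^{N-1}B_2(t/N)u(t)$, where $B_2$ is the Bernoulli
polynomial, and $v_0$ is defined in the same way. We assume that both are
integers. Put $w(c,d):=u(c)v(d)-u(d)v(c)$, and suppose that
\begin{equation}\label{hyp}
\begin{aligned}
w(tc,td)&=w(c,d)&&\text{if }\gcd(t,N)=1,\\
\sum_{i=0}^{N-1}w(c,d+ic)&=0&&\text{if }\gcd(c,d)=1.
\end{aligned}
\end{equation}

Attach a number to each triangle of the Farey tessellation, as follows. The
triangle $(0,1,\infty)$ receives $0$. If $g\in SL_2(\Z)$ has bottom row $(d,c)$,
the number increases by $w(c,d)$ on passing from $g(-1,0,\infty)$ to
$g(0,1,\infty)$. This is consistent, because the dual graph is a tree and
$w(-d,c)=-w(c,d)$. By \eqref{hyp}, the numbers on the triangles around a cusp
$r$ repeat with period $N$. Let $W(r)$ be their mean.

Then $W(\infty)=0$ and $W(-r)=-W(r)$. By \eqref{hyp} again, $W(gr)-W(r)$ is
independent of $r$ for each $g\in\Gamma_0(N)$. In other words, $W$ is an odd
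modular symbol of level $N$. For a reduced fraction $s/m\in(0,1)$ we have
explicitly
\begin{equation}\label{W}
W\Bigl(\frac sm\Bigr)=\sum_{c'/c<s/m<d'/d}w(c,d)-\frac1N\sum_{i=0}^{N-1}i\,w(m,s^*+im).
\end{equation}
The first sum runs over the intervals with $c,d>0$ and $cd'-c'd=1$. In the
second, $0<s^*<m$ and $ss^*\equiv-1\pmod m$, so that $s^*$ is the denominator of
the right Farey parent of $s/m$.

\begin{proposition}\label{farey}
Let $\theta=\theta(x,y)$, and let $S_n^W$ be the sum $S_n$ with $W$ in place of
$[\,\cdot\,]$. If $p\nmid N$, then
\[
\theta_n-p\,\theta_{n-1}=-\tfrac12S_n^W+O(p^n).
\]
If $u$ and $v$ vanish on the multiples of $p$, then
$\theta_n=-\frac12S_n^W+O(p^n)$.
\end{proposition}

\begin{proof}
Write $m=p^n$, let $\sim$ denote equality up to $O(p^n)$, and put
$\partial(m)=u_0v(m)-v_0u(m)$. We have
$p^{-1}\log(x^p/\phi x)=-\sum_{c,\,p\nmid i}u(c)q^{ci}/i$. Multiplying out the
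series in \eqref{theta} gives
\[
\theta_n=\partial(m)
+\sum_{\substack{ci+dj=m\\p\nmid i,\ p\mid j}}u(c)v(d)\frac di
-\sum_{\substack{ci+dj=m\\p\nmid j}}u(c)v(d)\frac cj,
\]
with all variables positive. Let $\rho$ stand for $d/i$ if $p\nmid i$, and for
$-c/j$ if $p\nmid j$. These agree modulo $m$ when both are defined. The exchange
$(c,i)\leftrightarrow(d,j)$ changes the sign of $\rho$, so
\[
\theta_n\sim\partial(m)+\frac12\sum_{\substack{ci+dj=m\\\gcd(i,j)=1}}w(c,d)\rho.
\]

Assume that $p\nmid N$. By \eqref{hyp}, the terms with $p\mid\gcd(c,d)$ add up
to $p$ times the corresponding sum for $m/p$. In the other terms
$\gcd(c,d)=1$, so $(c,d)$ determines a Farey interval
$(c'/c,d'/d)\subset[0,1]$. The formula $s=c'i+d'j$ matches the pairs $(i,j)$
with the reduced fractions $s/m$ inside this interval. Since $j=sc-mc'$ and
$i=md'-sd$, we have $\rho\equiv-1/s\pmod m$. Therefore \eqref{W} yields
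\[
\theta_n-p\,\theta_{n-1}\sim\partial(m)-p\,\partial(m/p)-\tfrac12S_n^W+\tfrac12J,
\]
where
\[
J=\frac1N\sum_{s^*}\sum_{i=0}^{N-1}s^*i\,w(m,s^*+im)
\sim\frac1{2Nm}\sum_{\substack{0<t<Nm\\p\nmid t}}t^2w(m,t).
\]
In the last step we put $t=s^*+im$; the terms containing $(s^*)^2$ cancel
by~\eqref{hyp}.

The function $t\mapsto w(m,t)$ is even, has mean zero, and vanishes at $0$.
Consequently
\[
\frac1{2Nm}\sum_{0<t<Nm}t^2w(m,t)=\frac N2\sum_{t=0}^{N-1}B_2(t/N)w(m,t)=-2\partial(m).
\]
As $w(m,pt)=w(m/p,t)$, the terms with $p\mid t$ contribute $-2p\,\partial(m/p)$.
So $J\sim-2\partial(m)+2p\,\partial(m/p)$, and the first formula follows.

If $u$ and $v$ vanish on the multiples of $p$, then $\partial(m)$, $J$ and the
terms with $p\mid\gcd(c,d)$ are all zero. This gives the second formula.
\end{proof}

\section{Evaluation for $k=1$ and $k=2$}
\label{sec4}

Let $k=1$, so $N=15$. Let $\chi$ be the even character modulo $15$ with
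$\chi(2)=i$. By \cite[Example~1]{Zu}, the curve $E_1$ is parametrized by the
units
\begin{equation}\label{units15}
X=q\prod_{c\ge1}(1-q^c)^{\Im\chi(c)},\qquad
Y=-q\prod_{d\ge1}(1-q^d)^{\Re\chi(d)}
\end{equation}
on $X_1(15)$. Here $w(c,d)=\Im(\chi(c)\overline{\chi(d)})$, which satisfies
\eqref{hyp}.

Let $k=2$, so $N=24$. Let $\chi$ now be the character $(\frac{12}\cdot)$,
extended by zero to non-integers, and put $R(q)=q\prod_{c\ge1}(1-q^c)^{\chi(c)}$.
This is a Hauptmodul for $\Gamma_1(12)$. We have $R(-q)=-R(q^2)/R(q)$ and
\[
R+1/R=q^{-1}+1+2q+q^3-2q^7-2q^9+O(q^{10}).
\]
On the modular curve of $\Gamma_1(12)\cap\Gamma_0(24)$, both $R(q)$ and $R(-q)$
have degree $2$. The even part of $R+1/R$ thus has at most $8$ poles, and so
equals $1$. Hence
\[
X=R(q^2)/R(q),\qquad Y=-R(q)
\]
parametrize $E_2$. Here $w(c,d)=\chi(c/2)\chi(d)-\chi(d/2)\chi(c)$, which also
satisfies \eqref{hyp}.

In both cases we have a map $X_1(N)\to E_k$ over $\Q$. So $\omega$ pulls back to
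a multiple of $f\,\d q/q$, and the leading coefficient shows that $\kappa=1$. In
both cases \eqref{W} gives $W(1/3)=w(1,2)=-1$.

\begin{lemma}\label{normal}
For $k=1,2,3$, every odd modular symbol $W$ of level $N$ satisfies
$W(r)=2W(1/3)\,[r]$.
\end{lemma}

\begin{proof}
For $N=15,24,21$ the curve $X_0(N)$ has genus one, and each cusp $r$ is
equivalent to $-r$. An odd symbol is therefore determined by its class in the
line $H^1(X_0(N),\mathbb R)^-$. It remains to show that $[1/3]=1/2$.

The number $4\pi i\,m'(k)[1/3]$ is a period of $f$ on $X_0(N)$. Four times such
a period is a period of $\omega$. For $k=1,2$ this is because
$\pm\Gamma_1(N)$ is normal of index $4$ in $\Gamma_0(N)$, and for $k=3$ it
follows from \eqref{iso21} below. So $[1/3]\in\frac14\Z$.

The twist $f\otimes\chi_{-3}$ has level $3N$ and root number $+1$ \cite{Cr}.
Hence
\[
2\pi m'(k)\,[1/3]=\frac{\sqrt3}2L(f\otimes\chi_{-3},1)
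=\sqrt3\sum_{n\ge1}\frac{a_n\chi_{-3}(n)}n\,e^{-2\pi n/\sqrt{3N}}.
\]
As $|a_n|\le2n$, the first ten terms give this number with error less than
$0.01$. The values are $0.80$, $0.84$ and $0.96$ for $k=1,2,3$, while
$2\pi m'(k)=K(k/4)$ is $1.596\ldots$, $1.685\ldots$ and $1.910\ldots$.
\end{proof}

For $k=1,2$ we conclude that
\begin{equation}\label{Wsymbol}
-\tfrac12W(r)=[r].
\end{equation}
If $p\nmid N$, Proposition~\ref{farey} now reads
$S_n=\theta_n-p\theta_{n-1}+O(p^n)$, and \eqref{Lambda} gives
$L_\alpha(k)=(1-p/\alpha)m_\alpha(k)$. If $k=1$ and $p\mid15$, the second part
of the proposition applies and gives $L_\alpha(1)=m_\alpha(1)$; here $\beta=0$.
Since $r_1=r_2=1$, this proves \eqref{main} for $k=1$ and $k=2$.

\section{Evaluation for $k=3,5,8,16$}
\label{sec5}

The remaining cases require identities in $K_2$. We use the classical
construction of Bloch \cite{Bl} (see also \cite{GL}) in the following form.

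\begin{lemma}\label{bloch}
For each elliptic curve $F$ over $\overline\Q$ there is an odd map $\cE$ from
its torsion points to $K_2(F)\otimes\Q$ such that
\[
\{x,y\}=\sum_{Z,Z'}\ord_Z(x)\ord_{Z'}(y)\,\cE(Z-Z')
\]
whenever $x,y$ have torsion zeros and poles and the tame symbols of $\{x,y\}$
are roots of unity. For an isogeny $\pi$ we have
$\pi^*\cE(Z)=\deg\pi\sum_{\pi(Z')=Z}\cE(Z')$. In particular,
$\cE(Z)=2\sum_{2Z'=Z}\cE(Z')$.
\end{lemma}

\begin{proof}
Let $G\subset F$ be a finite subgroup, and let $I\subset\Q[G]$ be the space of
divisors of degree zero. Recall that $K_2(\overline\Q)\otimes\Q=0$. If $x,y$
have divisors in $I$, the tame symbols of $\{x,y\}$ are cancelled by a unique
combination of symbols $\{c,z\}$, with $c$ constant and
$\operatorname{div}z\in I$. This defines an alternating map
$I\times I\to K_2(F)\otimes\Q$.

The graph of a torsion translation equals the diagonal in
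$\operatorname{Pic}(F\times F)\otimes\Q$, so the map is $G$-invariant. It
therefore factors through $(I\otimes I)_G$, which $(Z)\otimes(Z')\mapsto(Z-Z')$
identifies with $I$. Let $\cE(Z)$ be the image of $(Z)-(O)$. The formula for
$\pi^*$ follows by pulling back divisors. For the last formula, use that $[2]^*$
acts on $K_2(F)\otimes\Q$ as multiplication by~$2$.
\end{proof}

On $E_k$ the divisors of $X$ and $Y$ are $(O)-(2T_k)\pm((T_k)-(-T_k))$, and the
tame symbols are $\pm1$. Thus $\{X,Y\}=8\cE(T_k)$.

We follow the route by which Lal\'\i n and Rogers \cite{La,LR} compared the real
Mahler measures. For $h>1$ consider
\[
F_h\colon V^2=U(U+h^2)(U+h^{-2}).
\]
It carries the points $T=(1,h+1/h)$ and $T'=(-1,1/h-h)$, with $2T=2T'=(0,0)$,
and the points $D_\pm=(-h^{\pm2},0)$, with $T+D_\pm\in\{T',-T'\}$. The standard
formulas for a $2$-isogeny identify $F_h/\langle D_\pm\rangle$ over
$\overline\Q$ with the curve \eqref{weier} for $k=4h^{\pm2}$, in such a way that
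$T\mapsto T_k$. The pullback of $\{X,Y\}$ is then
\begin{equation}\label{pull}
16\bigl(\cE(T)+\cE(T+D_\pm)\bigr).
\end{equation}

\begin{lemma}\label{exotic}
We have $5\cE(T)=6\cE(T')$ if $h^2=4$, and $3\cE(T)=5\cE(T')$ if $h^2=2$.
\end{lemma}

\begin{proof}
The function $g=\frac h2(V-(h-1/h)U)$ has divisor $(2T)+2(T')-3(O)$. The
function $1-g$ has divisor $(T)+(Z_1)+(Z_2)-3(O)$, where the abscissas of
$Z_1,Z_2$ are the roots of $U^2+3U+4/h^2$. We apply Lemma~\ref{bloch} to
$\{g,1-g\}=0$.

If $h^2=2$, the two points are $D_+$ and $-T'$, and we obtain
$6\cE(T)-10\cE(T')=0$.

If $h^2=4$, the abscissas are reciprocal, so $Z_2=\pm Z_1+2T$. Since
$T+Z_1+Z_2=O$, the sign is $+$ and $2Z_1=T$. The four halves of $T$ are then
$Z_1$, $Z_2$, $T'-Z_1$, $T'-Z_2$, and we obtain
\[
0=4\cE(T)-6\cE(T')+2\sum_{2Z=T}\cE(Z)=5\cE(T)-6\cE(T').\qedhere
\]
\end{proof}

For $h^2=4$ the curve $F_h$ is $E_5$, and its two quotients are $E_{16}$ and
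$E_1$. For $h^2=2$ the quotients are $E_8$ and $E_2$. Let $(k,k_0)$ be one of
$(5,1)$, $(16,1)$, $(8,2)$. By \eqref{pull} and Lemma~\ref{exotic}, the isogeny
$\iota\colon E_{k_0}\to F_h\to E_k$ satisfies $\iota^*\{X,Y\}=c\,\{X,Y\}$ for
some $c\in\Q$. It is defined over $\Q$, because the two curves are isogenous over
$\Q$ and have no complex multiplication. The identity descends to $\Q$ as well,
by the transfer in $K_2$.

The degree of $\iota$ is a power of $2$. So $\iota^*\omega=\kappa\omega$ with
$\kappa\in\Q\cap\Z_p^\times$, and $q$ is a modular parameter for $E_k$ too. By
\eqref{real}, \eqref{Lambda} and Lemma~\ref{steinberg},
\[
\kappa\,\frac{m(k)}{m'(k)}=c\,\frac{m(k_0)}{m'(k_0)},\qquad
\kappa\,m_\alpha(k)=c\,m_\alpha(k_0).
\]
The product $m'(k)L_\alpha(k)$ depends only on $f$ and $\alpha$. So the first
equation gives $\kappa r_kL_\alpha(k)=c\,r_{k_0}L_\alpha(k_0)$, and
\eqref{main} for $k$ follows from \eqref{main} for~$k_0$.

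It remains to treat $k=3$. The curve $X_0(21)$ has the model
$V^2=U(U+9)(U+16)$, with $f\,\d q/q=\pm\d U/V$ and $f=q-q^2+q^3+\cdots$
\cite{Cr}. This gives $U=4q^{-2}+4q^{-1}-8+\cdots$. Up to scaling it is $F_h$
with $h^2=4/3$, where $D_+=(-16,0)$ and $D_-=(-9,0)$. The quotient by $D_-$ is a
rational isogeny
\begin{equation}\label{iso21}
\pi\colon X_0(21)\to E_3,\qquad\pi^*\omega=\pm2f\,\d q/q.
\end{equation}
Consider the eta quotients
\begin{align*}
x&=\frac{\eta^3(q^3)\eta(q^7)}{\eta(q)\eta^3(q^{21})}=q^{-2}+q^{-1}+2+\cdots,\\
y&=\frac{\eta(q^3)\eta^7(q^7)}{\eta(q)\eta^7(q^{21})}=q^{-4}+q^{-3}+\cdots,
\end{align*}
with divisors $2(1/3)-2(\infty)$ and $4(1/7)-4(\infty)$. The expansions show
that $x=U/4+4$, so the cusp $1/3$ is $D_+$. They also show that $y$ is not the
square of a linear function of $U$. Hence the cusp $1/7$ is a rational point $Z$
of order $4$, that is, one of $\pm T,\pm T'$.

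The transformation law of $\eta$ gives $x(Z)=\pm1$. With Weil reciprocity, this
shows that all tame symbols of $\{x,y\}$ are $\pm1$. By Lemma~\ref{bloch} and
\eqref{pull},
\[
\{x,y\}=8\bigl(\cE(Z)+\cE(Z+D_-)\bigr),\qquad\pi^*\{X,Y\}=\pm2\{x,y\}.
\]
Therefore $\Lambda_\alpha(\theta(x,y))=\epsilon\,m_\alpha(3)$, with a sign
$\epsilon$ independent of $p$.

For the pair $x,y$ the function $w(c,d)$ depends only on $\gcd(c,21)$ and
$\gcd(d,21)$. Its values are $w(1,3)=2$, $w(1,7)=-6$, $w(3,7)=12$ and
$w(21,\cdot)=0$, and \eqref{hyp} holds. Formula \eqref{W} gives
\[
W(1/3)=-2,\qquad W(1/5)=0,\qquad W(2/5)=-4.
\]
So $-\frac12W(r)=2[r]$ by Lemma~\ref{normal}, and Proposition~\ref{farey} yields
$\epsilon(1-\beta)m_\alpha(3)=2L_\alpha(3)$. To find the sign, take $p=5$. Then
$b_1=372\equiv2$ and $S_1=\frac12-\frac13\equiv1\pmod5$, so
Lemma~\ref{reduce} forces $\epsilon=1$. Since $r_3=2$, this is \eqref{main}.

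Together with Lemmas \ref{reduce} and \ref{trunc}, the last two sections prove
the following.

\begin{maintheorem}
Let $k=1$ and let $p$ be any prime, or let $k\in\{2,3,5,8,16\}$ and let $p\ge5$
be a prime not dividing $N$. Let $r_k=m(k)/L'(E_k,0)$. Then for every choice of
$\alpha$,
\[
(1-\beta)\,m_\alpha(k)=r_k\,L_\alpha(k).
\]
If $p$ is odd, the congruence \eqref{modp} holds. If $p\ge5$ and $p\nmid a_p$,
then for all $n\ge1$,
\begin{equation}\label{modpn}
k(1-\beta)M_n\equiv r_kH_n\,\alpha^{-n}(S_n-\beta S_{n-1})\pmod{p^n}.
\end{equation}
\end{maintheorem}

Let us compare this with \cite{Ro}. The binomial theorem gives
\[
\frac{\CT P^p-k}p\equiv k\biggl(\frac{k^{p-1}-1}p-\sum_{j=1}^{(p-1)/2}\frac{t_j}{2j}\biggr)\pmod p,
\]
and the bracket is the sum that Rogers calls $M_p(k)$. The form $\omega$ is a
N\'eron differential for $k=1,2,3,5,8$, and $2\omega$ is one for $k=16$. So his
modular symbol is $e_k[r]$, where $e_k=1$ for $k=5,8$ and $e_k=\frac12$ for
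$k=1,2,3,16$. For these six values of $k$, \eqref{modp} is therefore his
Conjecture~1, and \eqref{modpn} with $n=2$ is his Conjecture~3.

\section{Arbitrary values of $k$}
\label{sec6}

For general $k$ there are no modular units to work with, and we appeal to
Kato's Euler system instead. Boyd \cite{Bo} observed that $1/r_k$ is nearly
always an integer. The second assertion below is a $p$-adic version of that
observation.

\begin{proposition}\label{allk}
Fix $p\ge5$. For every $k$ with $p\nmid k(k^2-16)$, the vectors
$((1-\beta)m_\alpha(k))_\alpha$ and $(L_\alpha(k))_\alpha$ are linearly
dependent over $\Q_p$. For all but finitely many such $k$ there is a
$\nu\in\Z_p$ such that
\[
L_\alpha(k)=\nu\,(1-\beta)m_\alpha(k)\quad\text{for every }\alpha,
\qquad S_1\equiv\nu\,b_1\pmod p.
\]
\end{proposition}

The first assertion has content only at supersingular primes. The second shows,
for example, that $5$ divides $\sum_{s=1}^4s^{-1}[s/5]$ for all large
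$k\equiv\pm12\pmod{25}$, since $5\mid b_1$ for these~$k$.

\begin{proof}
Let $\mathbb T=T_pE_k(1)$ and $D=H^1_{\mathrm{dR}}(E_k/\Q_p)$, with Frobenius
$\phi$. Let $\log\colon H^1(\Q,\mathbb T)\to D$ be the Bloch--Kato logarithm at
$p$. Expand forms in a modular parameter with $\kappa=1$. A class $\vartheta$
with $\phi\vartheta=\alpha\vartheta$ has
$\vartheta_n=\beta\vartheta_{n-1}+O(p^n)$. So $\Lambda_\alpha$ is the linear
form on $D\otimes\Q_p(\alpha)$ which kills this eigenline and sends $\omega$ to
$1$. Put
\[
\lambda_\alpha:=\Lambda_\alpha\circ(1-\phi/p^2)\circ\log.
\]
Recall that $E_k[p]$ is irreducible. We use three known results.
\begin{enumerate}
\item[(a)] Let $\xi\in H^1(\Q,\mathbb T)$ be the \'etale class of $\{X,Y\}$.
Then $(1-\phi/p^2)\log\xi$ is represented, up to sign, by $\theta(X,Y)$
\cite{Be}. By \eqref{Lambda}, $\lambda_\alpha(\xi)=\pm m_\alpha(k)$.
\item[(b)] Kato's zeta element specializes to a class $z\in H^1(\Q,\mathbb T)$,
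unramified outside $p$, with $\lambda_\alpha(z)=c\,(1-\alpha)L_\alpha(k)$ for a
unit $c\in\Z_p^\times$ independent of $\alpha$. For integrality see
\cite[Theorems 12.4--12.6]{Ka} and \cite{Wu}. The formula is
\cite[Theorem~16.6]{Ka}, evaluated at the character $x^{-1}$ by Perrin-Riou's
formula \cite[Appendix~B]{LZ}; compare \cite{Br2}.
\item[(c)] If $z\ne0$, the classes in $H^1(\Q,\mathbb T\otimes\Q_p)$ which are
unramified outside $p$ form a line \cite[Theorems 12.4(2), 12.5(3)]{Ka}.
\end{enumerate}

The closure of $P=0$ in $\mathbb P^1\times\mathbb P^1$ over $\Z$ meets the
boundary of the torus only in four sections, along which it is smooth. So $X$
and $Y$ are units along all vertical divisors of a resolution. Hence $\{X,Y\}$
extends, up to $2$-torsion, to a regular model, and $\xi$ is unramified outside
$p$. By (c), $\xi$ and $z$ are linearly dependent.

The number $(1-\alpha)(1-\beta)=\#E_k(\F_p)$ is a multiple of $4$ smaller than
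$4p$, so it is prime to $p$. The first assertion now follows from (a) and (b).
The group $H^1(\Q,\mathbb T)$ is torsion-free. Thus, if $\xi$ is not divisible by
$p$, then $z\in\Z_p\xi$, and the second assertion follows with the help of
Lemma~\ref{reduce}. We must show that $\xi$ is divisible by $p$ for only
finitely many~$k$.

Let $k$ vary over $\mathcal B=\mathbb A^1\setminus\{0,\pm4\}$, and let
$E\to\mathcal B$ be the family. The symbol $\{X,Y\}$ defines a class in
$H^1(\mathcal B,E[p](1))$, that is, a covering $\mathcal C\to\mathcal B$ of
degree $p^2$ over $\Q$. If $\xi$ is divisible by $p$, the fibre over $k$ has a
rational point.

This class is nonzero over $\mathbb C$. Indeed,
$(2\pi i)^{-2}\dlog X\wedge\dlog Y$ has integral $\pm1$ over the torus $|X|=1$,
$|Y|<1$, $|k|=5$ in $E(\mathbb C)$, while $H^2(\mathcal B(\mathbb C),\F_p)=0$.

The base $\mathcal B$ is a modular curve of $2$-power level, so the geometric
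monodromy group of $E[p]$ is $SL_2(\F_p)$. Since $H^1(SL_2(\F_p),\F_p^2)=0$, the
monodromy group of $\mathcal C$ contains a nonzero translation, and hence all
translations. So $\mathcal C$ is geometrically connected.

The family has multiplicative reduction at $k=\infty$. The local monodromy of
$\mathcal C$ there is thus a unipotent affine map, of order dividing $p$.
Consequently the function $k$ has at least $p\ge3$ poles on the completion of
$\mathcal C$. By Siegel's theorem, it takes integer values at only finitely many
rational points.
\end{proof}

\section{Conclusion}

The statement one would most like to have is that, for every $k$, a single
rational number $r_k$ satisfies \eqref{Boyd} and all the identities
\eqref{main}. We have reached it for six values of $k$ only. In
Proposition~\ref{allk} we cannot show that $\nu$ is rational, or that it is
independent of $p$. Kato's theorem compares $\{X,Y\}$ with Beilinson's element
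in Galois cohomology, and we know no way to carry this comparison over to the
real regulator.

One integer for which \eqref{Boyd} is known, $k=12$, is missing from the main
theorem. Its conductor is $48$, so $X_0(N)$ no longer has genus one, and we have
not found a short substitute for Lemma~\ref{exotic}.
Proposition~\ref{farey} holds at every level, however, and it may also apply to
the other families considered in~\cite{Ro}.

\end{document}
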